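\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\begin{document}

\begin{titlepage}

\vspace*{2.5cm}

\begin{center}
{\Large \bf Radiation and Cerenkov Damping for Arbitrary Motion \\
With Isotropic Lorentz and CPT Violation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5ex}

\centerline{\bf Abstract}

\bigskip

Electrodynamics with a timelike Chern-Simons term $k_{AF}^{\mu}=(k,\vec{0}\,)$
has unstable long-wavelength modes, and it has been argued that these cancel the
vacuum Cerenkov losses of a uniformly moving charge. We study arbitrary motion,
to all orders in $k$ and the speed $v$. Unless they run away, the unstable modes
exchange no mean power with the charge. Exact sum rules then show that the energy
a point charge radiates on any journey from rest to rest exceeds the Li\'{e}nard
value, by an amount between $\frac{q^{2}k^{2}}{5\pi}\int\gamma^{2}v^{4}dt$ and
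$\frac{q^{2}k^{2}}{4\pi}\int\gamma^{2}v^{2}dt$. For a class of extended charges we
also include the full recoil, at any coupling. We prove that either the field grows
exponentially or the velocity tends to zero, and that solutions of the second
kind exist for every initial velocity.

\end{titlepage}

\newpage

Lorentz and CPT invariance are among the best tested properties of the known
interactions, but neither is guaranteed to survive in a quantum theory of gravity.
The traces that their failure could leave at low energies are described by the
standard model extension (SME)~\cite{ref-kost1,ref-kost2}. Besides guiding
experiments, the SME supplies tractable models that show which familiar features
of field theory depend on these symmetries.

One of the most instructive of these models is electrodynamics with a
Chern-Simons term~\cite{ref-carroll1}. Cosmological polarimetry requires its
coefficient to be extremely small in the real
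vacuum~\cite{ref-carroll1,ref-kost11}, although the same field equations also
describe matter with a chiral magnetic conductivity. When the coefficient is
timelike, the theory contains waves with arbitrarily small phase speeds, which
suggests that every moving charge should emit Cerenkov radiation. It also contains
long-wavelength modes with imaginary frequencies and an energy that is unbounded
below. Because of these modes, it is not obvious that a moving charge loses energy
at all.

Vacuum Cerenkov radiation is well understood when the coefficient is
spacelike~\cite{ref-lehnert2,ref-kaufhold}. For the timelike theory, Altschul
showed that a uniformly moving charge does not radiate through
${\cal O}(v^{2})$~\cite{ref-altschul14}. Schober and Altschul carried the
expansion of the fields to all orders and again found no loss~\cite{ref-schober}.
They attributed this to negative energy carried off by the long-wavelength modes,
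an interpretation developed further in~\cite{ref-decosta}. Studies of chiral
matter have instead found a positive loss~\cite{ref-tuchin,ref-hansen}. In
particular, Mart\'{\i}nez von Dossow, Barredo-Alamilla, Gorlach, and Urrutia
obtained the exact Cerenkov spectrum for uniform motion by working at real
frequencies and imposing outgoing waves~\cite{ref-dossow}.

These Cerenkov calculations prescribe a constant velocity, and the two steady
solutions of~\cite{ref-schober} and~\cite{ref-dossow} are selected in different
ways. Less is known about accelerated charges. A far-field formalism for
time-dependent sources appears in~\cite{ref-split}, and an oscillating dipole has
been found to obey the Larmor formula at first order in the
coefficient~\cite{ref-oconnor}.

This paper removes the restriction to uniform motion, and then the restriction to
prescribed motion. We shall first obtain two-sided bounds on the energy radiated
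along an arbitrary trajectory. We shall then study the initial value problem for
a charge that recoils under its own field, where no Green's function needs to be
chosen. The method for that problem builds on the work of Komech and
Spohn~\cite{ref-komech,ref-spohn}, who used the finiteness of the radiated energy
to show that the acceleration of a rigid charge relaxes in Maxwell theory.
Cerenkov friction has also been established for a tracer particle in a Bose
gas~\cite{ref-frohlich}. Those arguments use an energy that is bounded below, and
the main difficulty here is to manage without one.

The Lagrange density we shall use is
\begin{equation}
{\cal L}=-\frac{1}{4}F^{\mu\nu}F_{\mu\nu}
+\frac{1}{2}k_{AF}^{\mu}\epsilon_{\mu\nu\rho\sigma}F^{\nu\rho}A^{\sigma}
-J^{\mu}A_{\mu},
\end{equation}
with $k_{AF}^{\mu}=(k,\vec{0}\,)$. A parity transformation reverses $k$, so we
take $k>0$. Ampere's law and the energy density become~\cite{ref-carroll1}
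\begin{equation}
\vec{\nabla}\times\vec{B}-\frac{\partial\vec{E}}{\partial t}=2k\vec{B}+\vec{J},
\qquad
{\cal E}=\frac{1}{2}\vec{E}^{2}+\frac{1}{2}\vec{B}^{2}-k\vec{B}\cdot\vec{A}.
\end{equation}
We work in the Coulomb gauge. The longitudinal field of a rigid charge has
constant energy and exerts no net force on that charge, so it will be omitted.

It is convenient to combine the two helicities by letting the wave number $p$
take both signs. For each unit vector $\hat{n}$, choose a unit polarization with
$i\hat{n}\times\hat{\epsilon}=\hat{\epsilon}$, and write
\begin{equation}
\vec{A}=\int d\mu\,a(p,\hat{n},t)\,\hat{\epsilon}\,e^{ip\hat{n}\cdot\vec{x}},
\qquad d\mu=\frac{p^{2}\,dp\,d\Omega}{(2\pi)^{3}},\qquad -\infty<p<\infty.
\end{equation}
The curl acts as multiplication by $p$, and each mode is counted once. Let the
charge have position $\vec{X}(t)$, speed $v<1$, Lorentz factor $\gamma$, and a
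spherically symmetric form factor $f(p)$, with $f=1$ for a point charge. Setting
$Z=\hat{n}\cdot\vec{X}$ and $u=\dot{Z}=\hat{n}\cdot\vec{v}$, we have
\begin{equation}
\label{eq-mode}
\ddot{a}+p(p-2k)a=j,\qquad j=qf(p)\,(\hat{\epsilon}^{*}\cdot\vec{v}\,)\,e^{-ipZ}.
\end{equation}
The field energy is
\begin{equation}
\frac{1}{2}\int d\mu\left[|\dot{a}|^{2}+p(p-2k)|a|^{2}\right]=H_{u}+H_{s}.
\end{equation}
Here $H_{u}$ comes from the unstable band $0<p<2k$, and $H_{s}\geq0$ comes from
all the other modes.

In the unstable band, let $\Gamma=\sqrt{p(2k-p)}$, $\alpha=\dot{a}-\Gamma a$, and
$\beta=\dot{a}+\Gamma a$. Then
\begin{equation}
\label{eq-ab}
\dot{\alpha}=-\Gamma\alpha+j,\qquad\dot{\beta}=\Gamma\beta+j,\qquad
H_{u}=\frac{1}{2}\int_{0<p<2k}d\mu\,{\rm Re}(\alpha^{*}\beta).
\end{equation}
Since $j$ is bounded, $\beta$ grows like $e^{\Gamma t}$ unless
\begin{equation}
\label{eq-free}
\beta(t)=-\int_{t}^{\infty}ds\,e^{-\Gamma(s-t)}j(s).
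\end{equation}
We call a solution {\em runaway-free} if (\ref{eq-free}) holds for almost every
mode in the band. If it holds at one time, it holds at all times.

Consider first a smooth trajectory that is at rest outside a finite time
interval. We take the solution in which each mode is bounded for all time and
there is no incoming radiation. (This is the prescription of~\cite{ref-carroll1}
for removing runaways.) Then $\alpha=0$ before the motion begins, and $\beta=0$
after it ends. By (\ref{eq-ab}), each unstable mode has zero energy at both ends.
So {\em the net work done on every unstable mode vanishes, whatever the
trajectory.}

The energy $W$ lost by the charge therefore goes entirely into the stable modes.
We label these by a frequency $\omega$ of either sign and by the two values of
\begin{equation}
Q=p-k=\pm\sqrt{\omega^{2}+k^{2}}.
\end{equation}
According to (\ref{eq-mode}), the quantity $e^{i\omega t}(\dot{a}-i\omega a)$
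changes during the motion by $qfG$, where
\begin{equation}
G=\int dt\,(\hat{\epsilon}^{*}\cdot\vec{v}\,)\,e^{i\omega t-ipZ(t)}.
\end{equation}
The energy of a mode is $\frac{1}{4}\sum_{\pm}|\dot{a}\mp i\omega a|^{2}$, and
$|dp/d\omega|=|\omega/Q|$. Hence
\begin{equation}
\label{eq-W}
W=\left\langle f^{2}p^{2}\left|\frac{\omega}{Q}\right|\right\rangle,\qquad
\langle w\rangle\equiv\frac{q^{2}}{32\pi^{3}}\int d\Omega\sum_{Q}
\int_{-\infty}^{\infty}d\omega\,w\,|G|^{2}.
\end{equation}
Because $v<1$, the phase in $G$ is nonstationary at large $|\omega|$, and $G$
falls off faster than any power.

For a point charge in Maxwell theory, the radiated energy is Li\'{e}nard's
\begin{equation}
W_{0}=\frac{q^{2}}{6\pi}\int dt\,\gamma^{6}\left[|\dot{\vec{v}}\,|^{2}
-|\vec{v}\times\dot{\vec{v}}\,|^{2}\right].
\end{equation}
Our first main result is that, {\em for a point charge on any such trajectory and
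for any $k$,}
\begin{equation}
\label{eq-main}
\frac{q^{2}k^{2}}{4\pi}\int dt\left[\gamma^{2}v^{2}-\frac{3}{2}h(v)\right]
\leq W-W_{0}\leq\frac{q^{2}k^{2}}{4\pi}\int dt\,\gamma^{2}v^{2},
\end{equation}
where
\begin{equation}
h(v)=1-\frac{1-v^{2}}{v}\tanh^{-1}v=\sum_{n=1}^{\infty}\frac{2v^{2n}}{4n^{2}-1}
\leq1.
\end{equation}
The integrand on the left is
\begin{equation}
\gamma^{2}v^{2}-\frac{3}{2}h=\sum_{n=2}^{\infty}\frac{4n^{2}-4}{4n^{2}-1}v^{2n}
\geq\frac{4}{5}\gamma^{2}v^{4},
\end{equation}
so every motion radiates strictly more than it would in Maxwell theory.

The proof rests on exchanging the roles of space and time. For each fixed
$\hat{n}$, define a function of $t$ and one spatial coordinate $z$,
\begin{equation}
\label{eq-psi}
\psi(t,z)=\frac{1}{4\pi}\sum_{Q}\int\frac{d\omega}{iQ}\,G\,e^{ipz-i\omega t}.
\end{equation}
It obeys $\psi_{tt}=\psi_{zz}-2ik\psi_{z}$, where subscripts denote partial
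derivatives. Equivalently, $\chi=e^{-ikz}\psi$ obeys
\begin{equation}
\label{eq-KG}
\chi_{zz}=\chi_{tt}-k^{2}\chi.
\end{equation}
If $z$ is regarded as the time, this is an ordinary Klein-Gordon equation with a
positive energy, and the world line $z=Z(t)$ is a spacelike surface. The conserved
quantities of (\ref{eq-KG}) can thus be evaluated along the world line.

To do this we need the values of $\psi$ and its derivatives there. The standard
two-dimensional commutator function,
$\int\frac{d\omega}{2\pi}e^{-i\omega\tau}\sin(Q\xi)/Q$, equals
$\frac{1}{2}{\rm sgn}(\xi)J_{0}(k\sqrt{\xi^{2}-\tau^{2}})$ for $|\tau|<|\xi|$ and
vanishes for $|\tau|>|\xi|$. Inserting the definition of $G$ in (\ref{eq-psi})
therefore gives
\begin{equation}
\label{eq-bessel}
\psi(t,z)=\frac{1}{2}\int_{s_{-}}^{s_{+}}ds\,
[\hat{\epsilon}^{*}\cdot\vec{v}(s)]\,e^{ik\xi}
J_{0}\!\left(k\sqrt{\xi^{2}-(t-s)^{2}}\right),
\end{equation}
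where $\xi=z-Z(s)$ and $s_{\pm}\pm Z(s_{\pm})=t\pm z$. On the world line
$s_{+}=s_{-}=t$, so that
\begin{equation}
\psi=0,\qquad\psi_{z}=b,\qquad\psi_{t}=-ub,\qquad
b\equiv\frac{\hat{\epsilon}^{*}\cdot\vec{v}}{1-u^{2}}.
\end{equation}
Differentiating along the world line yields $\psi_{zt}+u\psi_{zz}=\dot{b}$ and
$\psi_{tt}+u\psi_{zt}=-\dot{u}b-u\dot{b}$. Together with the wave equation, these
give
\begin{align}
\label{eq-zz}
(1-u^{2})\psi_{zz} & =-2u\dot{b}-\dot{u}b+2ikb, \\
\label{eq-zt}
(1-u^{2})\psi_{zt} & =(1+u^{2})\dot{b}+u\dot{u}b-2ikub.
\end{align}
For the angular integrations, we note that
$|\hat{\epsilon}^{*}\cdot\vec{v}\,|^{2}=\frac{1}{2}(v^{2}-u^{2})$, and that
${\rm Im}(b^{*}\dot{b})$ is a function of $u$ times
$\hat{n}\cdot(\vec{v}\times\dot{\vec{v}}\,)$. Averaging over rotations of
$\hat{n}$ about $\vec{v}$ shows that, for any function $g$,
\begin{equation}
\label{eq-cross}
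\int d\Omega\,g(u)\,{\rm Im}(b^{*}\dot{b})=0.
\end{equation}

Now let $\chi$ be $e^{-ikz}$ times (\ref{eq-psi}), with $G$ replaced by $wG$. We
shall only use multipliers $w$ that differentiate $\psi$ or average it over a
finite range of $t$. By (\ref{eq-bessel}), $\chi$ then vanishes at large $|t|$
when $z$ is bounded. Equation (\ref{eq-KG}) implies that the one-form
\begin{equation}
\left(|\chi_{z}|^{2}+|\chi_{t}|^{2}+k^{2}|\chi|^{2}\right)dt
+2\,{\rm Re}(\chi_{z}^{*}\chi_{t})\,dz
\end{equation}
is closed. Its integral along $z=0$ is
$\frac{1}{4\pi}\sum_{Q}\int d\omega\,|wG|^{2}$, by Parseval's theorem. Equating
this to its integral along the world line, we find
\begin{equation}
\label{eq-flux}
\langle|w|^{2}\rangle=\frac{q^{2}}{8\pi^{2}}\int d\Omega\int dt
\left[|\dot{\chi}|^{2}+(1-u^{2})|\chi_{z}|^{2}+k^{2}|\chi|^{2}\right]_{z=Z(t)},
\end{equation}
where $\dot{\chi}=\chi_{t}+u\chi_{z}$.

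Three sum rules follow. First, for $w=1$ the bracket is $(1-u^{2})|b|^{2}$. With
$d\Omega=2\pi\,du/v$, this gives
\begin{equation}
\label{eq-sum0}
\langle1\rangle=\frac{q^{2}}{4\pi}\int dt\,h(v).
\end{equation}
Second, the one-form
${\rm Im}(\chi^{*}\chi_{z})\,dt+{\rm Im}(\chi^{*}\chi_{t})\,dz$ is also closed.
For $w=1$ it vanishes on the world line, while its integral along $z=0$ is
$\frac{1}{8\pi}\sum_{Q}\int d\omega\,|G|^{2}/Q$. Therefore
\begin{equation}
\label{eq-sum1}
\langle Q^{-1}\rangle=0.
\end{equation}

Third, take $w=ip$, so that $\chi=e^{-ikz}\psi_{z}$. By (\ref{eq-zz}), the bracket
in (\ref{eq-flux}) is
\begin{equation}
|\dot{b}-ikub|^{2}+\frac{|2u\dot{b}+\dot{u}b-ik(1+u^{2})b|^{2}}{1-u^{2}}
+k^{2}|b|^{2}.
\end{equation}
The terms linear in $k$ drop out because of (\ref{eq-cross}). The remaining terms
may be rearranged as
\begin{equation}
\frac{1}{2}\sum_{\pm}\frac{1}{1\pm u}\left|\frac{d}{dt}
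\frac{\hat{\epsilon}^{*}\cdot\vec{v}}{1\pm u}\right|^{2}
+k^{2}\frac{(v^{2}-u^{2})(1+u^{2})}{(1-u^{2})^{3}}.
\end{equation}
The sum is the usual angular distribution of the radiation from an accelerated
charge, symmetrized in $\hat{n}$, and it contributes $W_{0}$. In the last term we
expand $(1+u^{2})/(1-u^{2})^{3}=\sum_{n\geq1}n^{2}u^{2n-2}$. The integral over $u$
is then $k^{2}v\sum_{n\geq1}4n^{2}v^{2n}/(4n^{2}-1)$, and so
\begin{equation}
\label{eq-sum2}
\langle p^{2}\rangle=W_{0}+\frac{q^{2}k^{2}}{4\pi}\int dt
\left[\gamma^{2}v^{2}+\frac{1}{2}h(v)\right].
\end{equation}

It remains to compare the weight in (\ref{eq-W}) with these three. In terms of
$y=k/Q$, which lies in $[-1,1]$,
\begin{equation}
p^{2}\left|\frac{\omega}{Q}\right|=p^{2}-k^{2}R(y),\qquad
R(y)=\frac{(1+y)^{2}}{1+\sqrt{1-y^{2}}}.
\end{equation}
The denominator is between 1 and 2, so
\begin{equation}
\frac{1}{2}+y\leq\frac{1}{2}(1+y)^{2}\leq R(y)\leq(1+y)^{2}\leq2+2y.
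\end{equation}
Since $\langle y\rangle=0$, it follows that
$\langle p^{2}\rangle-2k^{2}\langle1\rangle\leq W\leq
\langle p^{2}\rangle-\frac{1}{2}k^{2}\langle1\rangle$. Substituting
(\ref{eq-sum0}) and (\ref{eq-sum2}) proves (\ref{eq-main}).

The two sides of (\ref{eq-main}) differ by at most $3q^{2}k^{2}/8\pi$ per unit
time. For an ultrarelativistic charge, they therefore determine the correction to
the Li\'{e}nard power with a relative error of ${\cal O}(\gamma^{-2})$, however
the charge is accelerated. The upper bound is also attained in the limit of short
paths. If the path length is $\ell$, then $|G|^{2}\leq\ell^{2}/2$, and
$R-\frac{1}{2}-y\leq\frac{5}{2}y^{2}$. This gives
\begin{equation}
W=W_{0}+\frac{q^{2}k^{2}}{4\pi}\int dt\,\gamma^{2}v^{2}
+{\cal O}(q^{2}k^{3}\ell^{2}).
\end{equation}
There is no term linear in $k$, in agreement with the dipole result
of~\cite{ref-oconnor}.

The absence of radiation at ${\cal O}(v^{2})$ found in~\cite{ref-altschul14}
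extends to paths of any shape. Replace $\vec{X}(t)$ by $\vec{X}(\sigma t)$, with
$\sigma\rightarrow0$. Then $\langle p^{2}\rangle={\cal O}(\sigma)$. For
$\chi=e^{-ikz}\psi_{t}$, each of $\chi$, $\dot{\chi}$, and $\chi_{z}$ is
${\cal O}(\sigma^{2})$ on the world line, so (\ref{eq-flux}) gives
$\langle\omega^{2}\rangle={\cal O}(\sigma^{3})$. Since $|p/Q|\leq2$, we have
$W\leq2\langle p^{2}\rangle^{1/2}\langle\omega^{2}\rangle^{1/2}
={\cal O}(\sigma^{2})$. The journey lasts a time proportional to $1/\sigma$, so
the mean power is of at least third order in the speed. This also shows that the
coefficient $\frac{3}{2}$ in (\ref{eq-main}) cannot be reduced.

For comparison with earlier work, let the charge coast for a long time $T$ between
fixed periods of starting and stopping. At large $|\omega|$, two integrations by
parts give $G={\cal O}(\omega^{-2})$, uniformly in $T$. At bounded $\omega$,
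$|G|^{2}/T\rightarrow\pi(v^{2}-u^{2})\delta(\omega-pu)$. So $W/T$ tends to
\begin{equation}
\label{eq-P}
P=\frac{q^{2}}{8\pi v}\int_{2k}^{2\gamma^{2}k}dp\left(2k-\frac{p}{\gamma^{2}}
\right)=\frac{q^{2}k^{2}}{4\pi}\gamma^{2}v^{3}.
\end{equation}
The integrand is the spectrum of~\cite{ref-dossow} at unit refractive index, and
the total falls between the bounds (\ref{eq-main}).

The nonzero value of (\ref{eq-P}) conflicts with the conclusion
of~\cite{ref-schober}, and the reason can be seen from (\ref{eq-mode}). A steady
field obeys $[p^{2}(1-u^{2})-2kp]a=j$. When the solution is expanded in powers of
$k$, every term in $a$ is a real multiple of $j$, so no term contributes to the
work ${\rm Re}(j^{*}\dot{a})$. The emission comes entirely from the pole at
$p=2k/(1-u^{2})$, which is exactly where that series stops converging.

We now turn to a charge that moves under the influence of its own field alone. To
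make the self-force finite, we use Abraham's model of a rigid, nonrotating
charge~\cite{ref-spohn}. From here on we choose units in which $k=1$. The form
factor is assumed to be continuously differentiable, with
\begin{equation}
\label{eq-ff}
c\,(1+|p|)^{-M}\leq f(p)\leq C\,(1+|p|)^{-3}
\end{equation}
for some $M$. An exponential charge distribution of any radius qualifies, with
$M=4$. The letters $c$ and $C$ will stand for positive constants that depend only
on $f$, the charge $q\neq0$, and the bare mass $m>0$. The equation of motion is
\begin{gather}
\label{eq-eom}
\frac{d}{dt}(m\gamma\vec{v}\,)=q(\vec{E}_{f}+\vec{v}\times\vec{B}_{f}), \\
\vec{E}_{f}=-\int d\mu\,f\dot{a}\,\hat{\epsilon}\,e^{ipZ},\qquad
\vec{B}_{f}=\int d\mu\,fpa\,\hat{\epsilon}\,e^{ipZ}.
\end{gather}
Together with (\ref{eq-mode}), it conserves $H=m\gamma+H_{s}+H_{u}$.

We admit all initial data for which
\begin{equation}
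D=\left[\gamma+{\cal N}^{2}+\int_{1<p<3}d\mu\,\frac{|\dot{a}|}{\sqrt{|p-2|}}
\right]_{t=0},\quad
{\cal N}^{2}=\int d\mu\left[|\dot{a}|^{2}+(p^{2}+|p|)|a|^{2}\right],
\end{equation}
is finite. Finiteness of ${\cal N}$ means that each term in the energy converges
absolutely. The last term in $D$ is a mild restriction at the edge of the unstable
band; it is finite if $\dot{a}$ is bounded there, for example.

These data determine a unique solution for all $t\geq0$. To see this, write
$\|\cdot\|$ for the norm in $L^{2}(d\mu)$. Since $\|(1+|p|)f\|<\infty$, the
coupling terms are locally Lipschitz in the position, the momentum, and the field
(measured by ${\cal N}$). Picard iteration then gives a local solution that
depends continuously on the data. The solution continues for all time, because
$\dot{{\cal N}}\leq\frac{3}{2}{\cal N}+C$ and the force is at most $C{\cal N}$.

Our second main result is the following. {\em For any such data, either
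$\int d^{3}x\,(\vec{E}^{2}+\vec{B}^{2})$ grows exponentially, or else the solution
is runaway-free and}
\begin{equation}
\label{eq-rest}
\lim_{t\rightarrow\infty}\vec{v}=0,\qquad\lim_{t\rightarrow\infty}H_{u}=0,\qquad
\int_{0}^{\infty}dt\,v^{r}<\infty,
\end{equation}
{\em where $r=4M+9$. Moreover, for any admissible initial position, velocity,
magnetic field, and stable-mode electric field, the initial electric field in the
unstable band can be chosen so that the second alternative occurs.}

The first alternative is easily dealt with. If (\ref{eq-free}) fails on a set of
modes of positive measure, it fails on such a set with $\Gamma$ bounded away from
zero. There $\|\beta\|$ grows exponentially, and so does $\|\dot{a}\|+\|pa\|$. We
may therefore assume that the solution is runaway-free. For $T>0$, define
\begin{equation}
N(T)=\int_{0}^{T}dt\,v^{r},\qquad N_{T}=\int_{0}^{\infty}dt\,e^{-t/T}v^{r},\qquad
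\Lambda=D+\log(2+N_{T}).
\end{equation}
We shall show in three steps that $N(T)$ is bounded by a power of $\Lambda$. In
other words, the energy available from the unstable modes grows only
logarithmically with the amount of motion, while the radiation grows like a power
of it. All the estimates are for $0\leq t\leq T$, and a subscript 0 marks an
initial value.

The first step is to bound the energy in the unstable band, where $|j|\leq Cv$. We
integrate (\ref{eq-ab}) forward from $t=0$ to find $\alpha$. We do the same for
$\beta$ when $\Gamma T<1$, and we use (\ref{eq-free}) when $\Gamma T\geq1$. In
each case the source contributes at most $C\int_{0}^{\infty}ds\,\rho(s)v(s)$, for
a weight with $\int ds\,\rho\leq1/\Gamma$ and $0\leq\rho(s)\leq e^{1-s/T}$.
H\"{o}lder's inequality and $v<1$ then give
\begin{equation}
\label{eq-abbound}
|\alpha|+|\beta|\leq C\left(|\alpha_{0}|+|\beta_{0}|+\frac{\Theta}{\Gamma}\right),
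\qquad\Theta=\min\left\{1,(\Gamma N_{T})^{1/r}\right\}.
\end{equation}
Putting $x=2-p$, so that $\Gamma^{2}=px\leq2x$, we find
\begin{equation}
\label{eq-log}
\int_{0<p<2}d\mu\,\frac{\Theta}{\Gamma^{2}}\leq C\int_{0}^{2}\frac{dx}{x}
\min\left\{1,(2xN_{T}^{2})^{1/2r}\right\}\leq C\log(2+N_{T}).
\end{equation}
Hence $\|\alpha\|^{2}+\|\beta\|^{2}\leq C\Lambda$ and $|H_{u}|\leq C\Lambda$.

This bound has not used (\ref{eq-eom}), and $N_{T}\leq T$. So for any prescribed
motion, even one that never ends, a runaway-free solution with $D<\infty$ has
$H_{u}(T)={\cal O}(\log T)$. The unstable modes thus absorb no mean power, and
they cannot cancel (\ref{eq-P}). For the recoiling charge, conservation of $H$
gives in addition
\begin{equation}
\label{eq-energy}
\gamma+H_{s}+\|\dot{a}\|^{2}\leq C\Lambda.
\end{equation}

The second step is to bound the derivatives of the velocity. Using (\ref{eq-mode})
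to eliminate $\ddot{a}$, we can write $\vec{E}_{f}$, $\vec{B}_{f}$, and their time
derivatives as integrals of $f\hat{\epsilon}\,e^{ipZ}$ against $j$, $\dot{a}$,
$p\dot{a}$, $pa$, and $p^{2}a$, with bounded $p$-independent coefficients. The
terms with $j$ are bounded. Those with $\dot{a}$ are at most $C\sqrt{\Lambda}$, by
(\ref{eq-energy}) and the Schwarz inequality. The same is true of the terms with
$a$ outside the range $1<p<3$, since there $p^{2}\leq3|p(p-2)|$.

For $1<p<2$, we use $|a|\leq(|\alpha|+|\beta|)/2\Gamma$. By (\ref{eq-abbound}),
(\ref{eq-log}), and the definition of $D$, this range contributes at most
$C\Lambda$. For $2<p<3$, we take $\omega>0$ and write
\begin{equation}
a(t)=a_{0}\cos\omega t+\dot{a}_{0}\frac{\sin\omega t}{\omega}
+\int_{0}^{t}ds\,\frac{\sin\omega(t-s)}{\omega}j(s).
\end{equation}
The first two terms contribute at most $CD$. In the third we change variables
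using $dp/\omega=d\omega/Q$. This leaves integrals of the form
\begin{equation}
\int_{0}^{\sqrt{3}}d\omega\,g(\omega)\,e^{\pm i\omega\tau+ip\xi},\qquad
\tau=t-s,\quad|\xi|=|Z(t)-Z(s)|\leq\tau,
\end{equation}
with $g$ continuously differentiable. Since $dp/d\omega\leq\sqrt{3}/2$, the first
derivative of the phase is at least $c\tau$ in magnitude, and the second is at
most $\tau$. One integration by parts bounds the integral by $C/(1+\tau)$. The
contribution to the fields is therefore at most
\begin{equation}
C\int_{0}^{t}ds\,\frac{v(s)}{1+t-s}\leq C\log(2+N_{T}),
\end{equation}
where we used $v<1$ for $t-s<N_{T}$ and H\"{o}lder's inequality for the rest.

So $\vec{E}_{f}$, $\vec{B}_{f}$, and their time derivatives are all bounded by
$C\Lambda$. The velocity is a function of the momentum with bounded first and
second derivatives, and (\ref{eq-eom}) and (\ref{eq-energy}) yield
\begin{equation}
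\label{eq-smooth}
(1-v)^{-1}+|\dot{\vec{v}}\,|+|\ddot{\vec{v}}\,|\leq C\Lambda^{2}.
\end{equation}

The third step is to recover the speed from the radiation. Construct $G$ and
$\psi$ from the segment $0\leq t\leq T$ of the trajectory, setting $\vec{v}=0$
outside it. Since $qfG$ is the change in $e^{i\omega t}(\dot{a}-i\omega a)$,
\begin{equation}
\label{eq-Wbound}
\left\langle f^{2}p^{2}|\omega/Q|\right\rangle\leq2H_{s}(T)+2H_{s}(0)\leq C\Lambda.
\end{equation}
Let $\Psi=\psi_{zt}$. When (\ref{eq-zt}) is squared and integrated over angles,
the cross term vanishes by (\ref{eq-cross}). Keeping only the square of the last
term, we find that on the world line
\begin{equation}
\label{eq-lower}
\int d\Omega\,|\Psi|^{2}\geq2\int d\Omega\,u^{2}(v^{2}-u^{2})
=\frac{16\pi}{15}v^{4},
\end{equation}
whatever the acceleration may be.

The form factor suppresses high frequencies, so $\Psi$ must be smoothed before it
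can be compared with (\ref{eq-Wbound}). Fix a smooth function $\eta\geq0$ with
unit integral and support in $[-1,1]$, and for $0<\Delta\leq1$ let
$\Psi_{\Delta}(t,z)=\int dt'\,\eta(t')\Psi(t-t'\Delta,z)$. This corresponds to the
multiplier $w=p\omega\tilde{\eta}(\omega\Delta)$, where $\tilde{\eta}$ is the
Fourier transform of $\eta$. Because $\tilde{\eta}$ decays faster than any power,
(\ref{eq-ff}) implies
$|\omega Q|\,|\tilde{\eta}(\omega\Delta)|^{2}\leq C\Delta^{-2M-2}f^{2}$. We apply
(\ref{eq-flux}) to the smooth function $\chi=e^{-iz}\Psi_{\Delta}$, keep only the
last term in the bracket, and use (\ref{eq-Wbound}). The result is
\begin{equation}
\label{eq-upper}
\int dt\int d\Omega\,|\Psi_{\Delta}(t,Z(t))|^{2}\leq C\Lambda\,\Delta^{-2M-2}.
\end{equation}

To estimate the effect of the smoothing, take $1<t<T-1$ and
$\Delta\leq1-\max v$. At any point $(t',Z(t))$ with $|t'-t|\leq\Delta$, the limits
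in (\ref{eq-bessel}) satisfy $|s_{\pm}-t|\leq1$. The Bessel function is an entire
function of $\xi^{2}-(t'-s)^{2}$, which is bounded there. The third derivatives of
$\psi$ involve only this function and its derivatives, $\vec{v}$, $\dot{\vec{v}}$,
$\ddot{\vec{v}}$, and powers of $(1\pm u)^{-1}$. By (\ref{eq-smooth}), they are
bounded by $C\Lambda^{\nu}$ for some fixed $\nu\geq2$. So
$|\Psi_{\Delta}-\Psi|\leq C\Lambda^{\nu}\Delta$ on the world line.

Given $0<\lambda<1$, choose $\Delta=c\lambda^{2}\Lambda^{-\nu}$ with $c$ small.
Then (\ref{eq-lower}) shows that $\int d\Omega\,|\Psi_{\Delta}|^{2}\geq\lambda^{4}$
whenever $1<t<T-1$ and $v(t)>\lambda$. By (\ref{eq-upper}), the total time in
$[0,T]$ during which $v>\lambda$ is at most $2+C\Lambda^{\nu'}\lambda^{-4M-8}$,
with $\nu'=1+(2M+2)\nu$. Multiplying by $r\lambda^{r-1}$ and integrating over
$\lambda$, we obtain the promised bound,
\begin{equation}
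\label{eq-boot}
N(T)\leq C\left[D+\log(2+N_{T})\right]^{\nu'}.
\end{equation}

It follows that $N(T)\leq K+\frac{1}{2}N_{T}$ for all $T$, with $K$ independent of
$T$. We also have $N_{T}=\int_{0}^{\infty}dx\,e^{-x}N(xT)$. So if
$N(T)\leq2K+\kappa T$ for all $T$, the same inequality holds with $\kappa$
replaced by $\kappa/2$. It is true for $\kappa=1$, and iterating gives
$N(\infty)\leq2K$. Then $\Lambda$ is bounded independently of $T$, and by
(\ref{eq-smooth}) so is the acceleration. A Lipschitz function whose $r$th power
is integrable must tend to zero, so $v\rightarrow0$.

This in turn makes $\alpha$ and $\beta$ tend to zero in each mode. By
(\ref{eq-abbound}), they are dominated by the square-integrable function
$|\alpha_{0}|+|\beta_{0}|+\Gamma^{-1+1/r}$, up to a constant. Hence
$H_{u}\rightarrow0$, which completes the proof of (\ref{eq-rest}).

We must still show that runaway-free solutions exist. This requires an argument,
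because the source in (\ref{eq-free}) itself depends on the initial field. Fix all
the data except $\dot{a}_{0}=\beta_{0}-\Gamma a_{0}$ in the unstable band. (The
constants may now depend on the fixed data.) For finite $T$, consider the map
\begin{equation}
\label{eq-map}
\beta_{0}\mapsto-\int_{0}^{T}ds\,e^{-\Gamma s}j(s)
=-qf\,\hat{\epsilon}^{*}\cdot\int_{0}^{T}ds\,\vec{v}(s)\,e^{-\Gamma s-ipZ(s)},
\end{equation}
evaluated on the solution with initial value $\beta_{0}$. It is continuous on the
space of square-integrable amplitudes that describe real fields. Since $v<1$, the
vector integrals on the right are uniformly bounded and equicontinuous in
$(p,\hat{n})$, so the range has compact closure. By Schauder's theorem, there is a
fixed point $\beta_{0}^{T}$.

The corresponding solution satisfies (\ref{eq-free}) on $[0,T]$, with the upper
limit replaced by $T$. The three steps above therefore apply to it, with $N(T)$ in
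place of $N_{T}$ throughout. H\"{o}lder's inequality gives
$|\beta_{0}^{T}|\leq C\Theta/\Gamma$, so (\ref{eq-log}) gives
$D\leq C\log[2+N(T)]$. Then (\ref{eq-boot}) reads
$N(T)\leq C\{\log[2+N(T)]\}^{\nu'}$, which bounds $N(T)$ independently of $T$.
Consequently $|\beta_{0}^{T}|\leq C\Gamma^{-1+1/r}$ for all $T$.

Wherever $\Gamma$ is bounded away from zero, the vector integrals in
(\ref{eq-map}) are equicontinuous uniformly in $T$. So along some sequence
$T\rightarrow\infty$, the $\beta_{0}^{T}$ converge pointwise, and by dominated
convergence also in $L^{2}$. The limiting data have finite $D$, and the
trajectories converge on every bounded time interval. Passing to the limit in
(\ref{eq-map}) gives (\ref{eq-free}) at $t=0$. The limiting solution is therefore
runaway-free, as required.

We should note what this result does not say. It does not make the theory stable.
The runaway-free data are special, and we have not determined how the charge
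behaves when the field does run away. We have also treated recoil only for form
factors obeying (\ref{eq-ff}), and the exponent $r$ is unlikely to be optimal.
Inserting (\ref{eq-P}) into the equation of motion, as was done with the spacelike
rate in~\cite{ref-lehnert2}, suggests that $v$ falls off like $1/t$, but we have
not proved this.

We have found that the unstable modes of the isotropic Chern-Simons theory carry
away no mean power for any motion, provided they do not run away. The absence of
radiation at second order in the speed is likewise a property of all paths.
Neither fact prevents a moving charge from losing energy, since every journey of a
point charge radiates more than it would in Maxwell theory, by an amount
controlled by (\ref{eq-main}). When recoil is included, this loss decides the fate
of the particle. In ordinary electrodynamics a rigid charge can coast forever at
any subluminal velocity. Here, unless its field grows exponentially, it must come
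to rest in the frame where $k_{AF}$ is purely timelike.

\end{document}
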